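\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Parts}{\mathcal{P}}

\title{A Counting Proof of the $(1+1/\sqrt2)$-Approximation for the Multiple-Depot Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric multiple-depot traveling salesman problem (MD-TSP), clients must be visited as cheaply as possible by closed tours based at given depots.
Zhao, Liu, and Xiao recently obtained a cubic-time $(1+1/\sqrt2)$-approximation for any number of depots.
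Their proof labels the vertices by times in a dual-growth process, uses the labels to reweight the edges, shows that the computed forest is optimal for the new weights, and integrates over threshold graphs.
We prove the same theorem, for the same algorithm, without any of these steps.
We first fix the forest edges that link different optimal tours, and then charge them together with the forest in each round of the algorithm.
The inequality needed for one round follows from two facts: a forest has fewer edges than vertices, and a closed walk that enters a set also leaves it.
\end{abstract}

\section{Introduction}\label{sec:intro}
The metric traveling salesman problem (TSP) seeks a shortest closed walk through all points of a finite metric space.
In the metric multiple-depot TSP (MD-TSP), several vehicles share this task.
The input is a complete graph $G=(V,E,c)$ whose costs $c$ are nonnegative and obey the triangle inequality.
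Its vertex set is partitioned into a set $J$ of $n$ clients and a set $D$ of $k\geq1$ depots.
A vehicle at each depot either stays there or makes a round trip, and every client must be visited.
Already for $k=1$, minimizing the total cost is APX-hard~\citep{PY93}.

For the TSP, \citet{Chr76} and \citet{Ser78} obtained the ratio $3/2$ by adding to a minimum spanning tree a cheapest perfect matching on its odd-degree vertices.
\citet{KKO21} later went slightly below $3/2$.

For the MD-TSP, the counterpart of a spanning tree is a rooted spanning forest (RSF), which connects each client to exactly one depot.
Doubling a cheapest RSF gives the ratio $2$~\citep{RSD07}, and adding a matching instead gives exactly $2-1/k$ for $k\geq2$~\citep{XXR11}.
When $k$ is fixed, \citet{XR15} reached $3/2$, and \citet{TVZ22} came arbitrarily close to the best ratio for the TSP.
Fixed-parameter algorithms are due to \citet{DKM23} and \citet{ZSX26}.

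For unrestricted $k$, the first constant below $2$ was achieved by \citet{ZLX26}.
They replace the cheapest RSF by one grown with a two-speed variant of the primal-dual method of \citet{GW95}, and obtain the ratio $1+1/\sqrt2$ in $O(|V|^3)$ time.
Subsequently, \citet{DLPV26} proved the ratio $3/2$ for graphic metrics by counting edges, an argument that relies on unit costs.
\citet{AR26} carried the two-speed process over to the multi-path TSP, retaining its vertex labels and modified weights.
We know of no proof of the ratio $1+1/\sqrt2$ that avoids these two devices.

\subsection{Our Results}
We give a short proof of the theorem of \citet{ZLX26}: the MD-TSP has a $(1+1/\sqrt2)$-approximation algorithm running in $O(|V|^3)$ time.
The only nonelementary result we use is that a minimum-cost perfect matching in a complete graph on an even number $N$ of vertices can be found in $O(N^3)$ time~\citep{Law76}.

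The algorithm is theirs, written in the local-ratio form of \citet{BE85}.
It builds an RSF $F$ in $n$ rounds, each of which subtracts a three-valued function from the edge costs, and then adds a matching $M$.
Let $\opt$ be the optimal cost, and let $Y$ be a maximal subset of $F$ that is acyclic when each tour of an optimal solution is contracted.
We show that
\begin{equation}\label{eq:overview}
c(M)\leq\min\bigl\{c(F),\ \tfrac12\opt+c(Y)\bigr\}
\qquad\text{and}\qquad
c(F)+(\sqrt2-1)\,c(Y)\leq\opt .
\end{equation}
Averaging the two bounds on $c(M)$ then gives the ratio.

The first inequality is the auxiliary-edge argument of \citet{XR15,XR17}, also used by \citet{DLPV26}; we include its proof.
The second is where the difficulty lies.
\citet{ZLX26} obtain it implicitly, for a similar set $Y$, by comparing both $c(Y)$ and $\opt$ with expressions in the vertex labels.
This requires a formula for the time at which an edge is selected, a label-dependent weight function, a proof that $F$ is a minimum-weight RSF for that function, and an integral formula for its weight.

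Our observation is that, once $Y$ is fixed, the second inequality is linear in the costs and holds separately for the function subtracted in each round.
Checking it there is an edge count.
The labels, the reweighting, the optimality of $F$, and the integrals all become unnecessary, and no linear program appears.
Some ingredients of the count have been used before.
The count of cut crossings is that of \citet[Lemma~4]{ZLX26}, and the final averaging is also theirs.
A fractional version of our bound on the number of edges of $Y$ inside a vertex set is used by \citet{AR26} to estimate a label term.

\section{Preliminaries}\label{sec:prelim}
For a function $f$ on $E$ and an edge multiset $Z$, we write $f(Z)$ for the sum of $f$ over $Z$, with multiplicities.
The multiset $2Z$ has two copies of each element of $Z$, and $\Odd(Z)$ is the set of vertices of odd degree in $(V,Z)$.
The cut $\delta(S)$ consists of the edges between $S$ and $V\setminus S$.
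An \emph{RSF} is an edge set $F$ such that $(V,F)$ is a forest in which every tree contains exactly one depot.
Running times count arithmetic operations and comparisons.

A \emph{tour} is a closed walk based at a depot; it is \emph{trivial} if it has no edges.
\emph{Shortcutting} a walk means skipping some of its visits to vertices, which cannot raise its cost.

\begin{definition}[The MD-TSP]
A solution is a family $\T$ of tours, one based at each depot, that together visit every client.
The task is to minimize $c(\T)$, the sum of the costs of the tours.
\end{definition}

Fix an optimal solution $T_1^*,\dots,T_k^*$, and let $E^*$ be the multiset of its edges, so that $c(E^*)=\opt$.
After shortcutting, we may suppose that every vertex of $G$ lies on exactly one of these tours.
Throughout, we set $\mu=\sqrt2-1$.

\section{A Local-Ratio Algorithm for the MD-TSP}\label{sec:algorithm}
Algorithm~\ref{alg} selects a forest $F$, makes all degrees even by adding a matching $M$, and turns each resulting component into a tour.

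\begin{algorithm}[ht]
\small
\caption{The two-speed algorithm in local-ratio form}\label{alg}
\textbf{Input:} An MD-TSP instance $G=(V,E,c)$.\\
\textbf{Output:} A solution $\T$.
\begin{algorithmic}[1]
\State Set $r\gets c$ and $\Parts\gets\{D\}\cup\{\{v\}:v\in J\}$.
\For{$j=1,\dots,n$}
\State Let $p_j$ be the rate function of $\Parts$, given by \eqref{eq:rate}.
\State Among the edges with $p_j(e)>0$, pick $e_j$ minimizing $r(e)/p_j(e)$, and call the minimum $\varepsilon_j$.
\State Set $r\gets r-\varepsilon_jp_j$, and merge the two parts of $\Parts$ joined by $e_j$.
\EndFor
\State Set $F\gets\{e_1,\dots,e_n\}$, and find a perfect matching $M$ on $\Odd(F)$ minimizing $c(M)$.
\State In each component of $(V,F\uplus M)$, shortcut an Euler tour based at one of its depots.
\State \Return these tours, with a trivial tour at every other depot.
\end{algorithmic}
\end{algorithm}

\subsection{The Two-Speed Construction}\label{sec:construction}
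The algorithm maintains residual costs $r$ and a partition $\Parts$ of $V$.
The part containing $D$ is the \emph{root part}, and the other parts are \emph{rootless}.
The \emph{rate} of an edge in round $j$ is
\begin{equation}\label{eq:rate}
p_j(e)=
\begin{cases}
0 & \text{if both ends of $e$ lie in the same part,}\\
1/\sqrt2 & \text{if $e$ joins the root part to a rootless part,}\\
1 & \text{if $e$ joins two different rootless parts.}
\end{cases}
\end{equation}
Thus, a round lowers the residual costs at these rates until an edge between two parts reaches zero, and then selects that edge.
These are the rates at which dual slack is consumed in the process of \citet{ZLX26} with their parameter equal to $\sqrt2-1$.
The two forests therefore agree up to tie-breaking, although we never use this fact.

\subsection{Properties and Running Time}\label{sec:properties}
\begin{lemma}\label{lem:basic}
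The set $F$ is an RSF, and Algorithm~\ref{alg} returns a solution with $c(\T)\leq c(F)+c(M)$ in $O(|V|^3)$ time.
Moreover, all $\varepsilon_j$ are nonnegative, and
\begin{equation}\label{eq:decomp}
\sum_{j=1}^n\varepsilon_jp_j(e)\leq c(e)\quad\text{for every $e\in E$, with equality for $e\in F$.}
\end{equation}
\end{lemma}
\begin{proof}
With the depots identified into one vertex, each $e_j$ joins two components of the edges selected earlier.
The $n$ selected edges thus form a spanning tree on $n+1$ vertices, so $F$ is an RSF.
Hence $(V,F\uplus M)$ has even degrees and a depot in every component, and the output is a solution of cost at most $c(F)+c(M)$.
Each of the $n$ rounds takes $O(|V|^2)$ time, the matching takes $O(|V|^3)$, and the Euler tours take $O(|V|)$.

By the choice of $\varepsilon_j$, the residual costs stay nonnegative, and so $\varepsilon_j\geq0$.
Round $j$ makes $r(e_j)=0$, and $e_j$ has rate zero afterwards.
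Since the final residual cost is $c-\sum_j\varepsilon_jp_j$, this proves \eqref{eq:decomp}.
\end{proof}

\section{The Analysis}\label{sec:analysis}
Contract each optimal tour $T_i^*$ to a single vertex.
Let $Y$ be an inclusion-wise maximal subset of $F$ that contains no cycle after this contraction, where loops and pairs of parallel edges count as cycles.
We call the edges of $Y$ \emph{links}.
We now prove the two inequalities in \eqref{eq:overview} and combine them.

\subsection{Bounding $c(M)$}
\begin{lemma}\label{lem:matching}
We have $c(M)\leq c(F)$ and $c(M)\leq\frac12\opt+c(Y)$.
\end{lemma}
\begin{proof}
Let $Z$ be an edge multiset with even degrees that connects the two ends of every edge of $F$.
The vertex set of each component of $(V,Z)$ is a union of trees of $F$, so it contains an even number of vertices of $\Odd(F)$.
If this number is positive, shortcut an Euler tour of the component to a cycle on these vertices.
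The cycle splits into two perfect matchings, and we keep the cheaper one.
Doing so in every component shows that $c(M)\leq c(Z)/2$.

Now take $Z=2F$ and $Z=E^*\uplus2Y$.
The second choice is valid because, by the maximality of $Y$, the ends of every edge of $F$ are connected by links and optimal tours.
\end{proof}

\subsection{Bounding the Forest Cost and the Links}
\begin{lemma}\label{lem:count}
We have $c(F)+\mu\,c(Y)\leq\opt$.
\end{lemma}
\begin{proof}
Fix a round $j$.
Let $X_1,\dots,X_m$ be the rootless parts at its start, so that $m=n-j+1$.
Let $A$ be their union, and let $t$ be the number of optimal tours that meet $A$.
We claim that
\begin{equation}\label{eq:round}
p_j(F)+\mu\,p_j(Y)\ \leq\ m+\mu t\ \leq\ p_j(E^*).
\end{equation}

\emph{(i) The left inequality.}
The edges $e_1,\dots,e_{j-1}$ have rate zero, so only the $m$ edges $e_j,\dots,e_n$ contribute to the left side.
Such an edge contributes at most $1$ if it is not a link.
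A link with an end in the root part contributes at most $(1+\mu)/\sqrt2=1$.
A link with both ends in $A$ contributes at most $1+\mu$.
There are at most $t$ links of this last kind, because they form a forest on the $t$ contracted tours that meet $A$.
The total is therefore at most $m+\mu t$.

\emph{(ii) The right inequality.}
Since $(1+\mu)/2=1/\sqrt2$, the three cases of \eqref{eq:rate} can be written as
\[
p_j=\frac12\sum_{i=1}^m\mathbf 1_{\delta(X_i)}+\frac\mu2\,\mathbf 1_{\delta(A)},
\]
where $\mathbf 1_{\delta(S)}$ is the indicator function of the cut $\delta(S)$.
The set $A$ contains no depot, so a tour that visits a subset of $A$ must both enter and leave that subset.
Hence $E^*$ crosses each $\delta(X_i)$ at least twice and crosses $\delta(A)$ at least $2t$ times.
This gives $p_j(E^*)\geq m+\mu t$.

Finally, multiply \eqref{eq:round} by $\varepsilon_j\geq0$ and sum over the rounds.
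By \eqref{eq:decomp} and $Y\subseteq F$,
\[
c(F)+\mu\,c(Y)=\sum_{j=1}^n\varepsilon_j\bigl(p_j(F)+\mu\,p_j(Y)\bigr)
\leq\sum_{j=1}^n\varepsilon_j\,p_j(E^*)\leq c(E^*)=\opt.\qedhere
\]
\end{proof}

\subsection{Analyzing the Approximation Ratio}
\begin{theorem}[\citealp{ZLX26}]\label{thm:main}
For any number of depots, a solution to the MD-TSP of cost at most $(1+1/\sqrt2)\,\opt$ can be computed in $O(|V|^3)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}, it suffices to bound $c(F)+c(M)$.
Average the two bounds of Lemma~\ref{lem:matching} with weights $\mu$ and $1-\mu$.
Using $1+\mu=\sqrt2$ and $1-\mu=\sqrt2\,\mu$, and then Lemma~\ref{lem:count}, we get
\begin{align*}
c(F)+c(M)
&\leq(1+\mu)\,c(F)+(1-\mu)\bigl(\tfrac12\opt+c(Y)\bigr)\\
&=\sqrt2\,\bigl(c(F)+\mu\,c(Y)\bigr)+\bigl(1-1/\sqrt2\bigr)\opt\\
&\leq\bigl(1+1/\sqrt2\bigr)\opt.\qedhere
\end{align*}
\end{proof}

\begin{remark}
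The count shows where $\sqrt2$ comes from.
Replace the rate $1/\sqrt2$ in \eqref{eq:rate} by $q$, and regard $\mu\geq0$ as a parameter.
Step~(i) asks for $q\leq1/(1+\mu)$, and step~(ii) asks for $q\geq(1+\mu)/2$.
Both can be met exactly when $(1+\mu)^2\leq2$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have derived the ratio $1+1/\sqrt2$ for the MD-TSP from the classical matching argument and the single count \eqref{eq:round}.
The simplification comes from charging the links in the same rounds that pay for the forest.
We do not know whether a different choice of rate functions, or of the edges used for parity correction, can bring the ratio down to $3/2$.

\end{document}
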